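\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\con}{\mathfrak c}
\newcommand{\om}{\omega}
\newcommand{\UU}{\mathcal U}
\newcommand{\WW}{\mathcal W}
\newcommand{\DD}{\mathbb D}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\sub}{\subseteq}
\newcommand{\eps}{\varepsilon}
\newcommand{\sd}{\mathbin{\triangle}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\newtheorem{claim}{Claim}

\begin{document}

\title{Uniform distribution and sequential closure in products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove in $\ZFC$ that there is a compact space $K$ such that every Radon probability measure on $K$ has a uniformly distributed sequence, while some such measure on $K\times K$ has none. The first power in which the property is lost can be any of $2,3,\dots,\om$. If no cardinal $\leq\con$ is weakly inaccessible, there is also a space on which two rounds of weak$^*$ limits of finitely supported measures give all measures, whereas on its square the process runs for $\om_1$ rounds and still misses some. On the other hand, a measure on $K\times L$ has a uniformly distributed sequence if both marginals do and one of them has Maharam type less than $\mathfrak p$.
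\end{abstract}
\maketitle

\section{Introduction}
\noindent
Let $P(K)$ be the set of Radon probability measures on a compact Hausdorff space $K$, with the weak$^*$ topology. A sequence $(x_i)_i$ in $K$ is \emph{uniformly distributed} for $\mu\in P(K)$ if
\[ \frac1n\sum_{i<n}f(x_i)\to\int_K f\,d\mu\quad\text{for every }f\in C(K). \]
Following Borodulin-Nadzieja and Selim \cite{BS}, write $S_0(K)$ for the finitely supported members of $P(K)$, write $S_\alpha(K)$ for the set of limits of sequences from $\bigcup_{\beta<\alpha}S_\beta(K)$, and put $S(K)=S_{\om_1}(K)$. By a theorem of Niederreiter \cite{Ni}, the measures having a uniformly distributed sequence are exactly the members of $S_1(K)$.

It is shown in \cite{BS} that each countable level of this hierarchy can contribute new measures. Avil\'es, Plebanek and Rodr\'{\i}guez \cite{APR} used the continuum hypothesis to obtain $S_1(K)\neq S(K)=P(K)$. Behind these examples lies the problem of understanding the spaces on which \emph{all} measures can be recovered from points by sequences, and above all the class
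\[ \UU=\{K\colon S_1(K)=P(K)\}. \]
This class contains:
\begin{itemize}
\item metrisable, scattered, Eberlein, Rosenthal and Radon--Nikod\'ym compacta, and compact lines (see \cite{Me} and the introductions of \cite{APR,BS});
\item the cube $2^{\om_1}$ (Losert \cite{Lo});
\item the cube $2^\con$ (Frankiewicz and Plebanek \cite{FP} under Martin's axiom, Fremlin \cite[491Q]{Fr} in $\ZFC$).
\end{itemize}
It is closed under continuous images and countable closed unions. Is it closed under products? As far as we know, this question goes back to Mercourakis's study of the class \cite{Me}. Product measures cause no difficulty; the issue is the other measures with the same marginals. Bogachev and Lukintsova \cite{BL} proved that one may multiply by a completely regular Souslin space, which for compact spaces gives the following.

\begin{thm}[\cite{BL}]\label{known}
If $K\in\UU$ and $L$ is compact and metrisable, then $K\times L\in\UU$.
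\end{thm}

\noindent
We know of no published counterexample to the general statement, even a consistent one. A related result is the space of Koszmider and Silber \cite{KS}, built from $\diamondsuit$, for which $P(K)$ is countably tight and $P(K\times K)$ is not. Our main theorem answers the product question in the negative, with no additional axioms. By a Stone space we mean a zero-dimensional compact Hausdorff space.

\begin{thm}\label{main}
There are Stone spaces $K_E$, indexed by the non-empty sets $E\sub\om$, such that for all $E_1,\dots,E_n$
\[ K_{E_1}\times\dots\times K_{E_n}\in\UU\iff E_1\cap\dots\cap E_n\neq\emptyset. \]
Moreover, for every $2\leq N\leq\om$ there is a Stone space $K$ such that $K^n\in\UU$ for $n<N$ and $K^N\notin\UU$.
\end{thm}

\noindent
In these finite products a second round of limits recovers all measures. Our second theorem shows that a square can behave much worse: the whole hierarchy of \cite{BS} can appear in it. The assumption is mild, since its failure implies the consistency of an inaccessible cardinal.

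\begin{thm}\label{second}
Assume that no cardinal $\leq\con$ is weakly inaccessible. There is a Stone space $K$ such that
\begin{itemize}
\item[(1)] $S_2(K)=P(K)$;
\item[(2)] $S_\alpha(K\times K)\neq\bigcup_{\beta<\alpha}S_\beta(K\times K)$ for every $1\leq\alpha<\om_1$;
\item[(3)] $S(K\times K)\neq P(K\times K)$.
\end{itemize}
Under the continuum hypothesis one can have $K\in\UU$ as well.
\end{thm}

\noindent
Finally, we extend Theorem \ref{known} and show that counterexamples need large measures. The Maharam type of $\mu$ is the density of $L_1(\mu)$, and $\mathfrak p$ is the pseudo-intersection number.

\begin{thm}\label{positive}
Let $\pi\in P(K\times L)$ have marginals $\mu\in S_1(K)$ and $\nu\in S_1(L)$. If the Maharam type of $\mu$ is less than $\mathfrak p$, then $\pi\in S_1(K\times L)$.
\end{thm}

\noindent
The marginals in Theorem \ref{main} have type $\con$, so this bound is optimal when $\mathfrak p=\con$.

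Theorems \ref{main}, \ref{second} and \ref{positive} are proved in Sections \ref{s2}, \ref{s3} and \ref{s4}. The main tool is Lemma \ref{transfer}. It lets us require sequences of measures to converge on any $\con$ prescribed open sets, while keeping control of all measures on the resulting space. The idea of excluding a countable set of points by covering it with a set of small measure is taken from \cite[Section 2]{BS} and \cite[Section 3]{APR}.

\section{Non-productivity of uniform distribution}\label{s2}
\noindent
This section contains the proof of Theorem \ref{main}. We begin with an elementary fact.

\begin{lem}\label{convex}
For $\alpha\geq1$ the set $S_\alpha(K)$ is closed under countable convex combinations. A compact space belongs to $\UU$ if it is a countable union of closed subspaces from $\UU$, or a continuous image of a member of $\UU$.
\end{lem}
\begin{proof}
If $\mu^j_n\to\mu^j$ for each $j$, then the normalisations of $\sum_{j\leq n}c_j\mu^j_n$ converge to $\sum_jc_j\mu^j$. This gives the first assertion by induction, and hence the one about unions. Radon measures lift through continuous surjections, which gives the last.
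\end{proof}

\noindent
We write $f[\mu]$ for the image of $\mu$ under $f$. The Baire sets of a Stone space form the $\sigma$-algebra generated by the clopen sets, and a map between Stone spaces is \emph{Baire} if preimages of clopen sets are Baire. Baire measures are identified with their Radon extensions.

Throughout, $I$ is the Cantor set $2^\om$, used as a set of coordinates, and $Q=2^I$ is the compact group with Haar measure $\lambda$. Let
\[ D_n=\{y\in Q\colon y(r)\text{ depends only on }r{\restriction}n\}, \]
and let $\lambda_n$ be the uniform distribution on this finite subgroup. Coordinates with distinct restrictions to $n$ are independent fair bits under $\lambda_n$. Hence $\lambda_n\to\lambda$.

The next two lemmas are a relative form of Fremlin's theorem on $2^\con$ and follow the ideas of \cite[\S491]{Fr}.

\begin{lem}\label{lift}
Let $Y$ be a Stone space and let $\nu_n\to\nu$ in $P(Y)$. To every Baire set $B\sub Y$ one can assign clopen sets $B_n$, with $B_n=B$ if $B$ is clopen, so that
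\begin{equation}\label{e:lift}
\limsup_n\nu_n(B_n\sd C)\leq\nu(B\sd C)\quad\text{for all clopen }C.
\end{equation}
For a Baire map $\Phi\colon Y\to2^\Lambda$, let $\Phi_n$ be the continuous map obtained by replacing each set $B=\{y\colon\Phi(y)(\xi)=1\}$ by $B_n$. Then $(\mathrm{id},\Phi_n)[\nu_n]\to(\mathrm{id},\Phi)[\nu]$.
\end{lem}
\begin{proof}
Take clopen $C_j$ with $\nu(B\sd C_j)<2^{-j}$. Let $j(n)\to\infty$ so slowly that $\nu_n(C_j\sd C_{j(n)})<2^{1-j}$ for all $j\leq j(n)$, and put $B_n=C_{j(n)}$. The left side of (\ref{e:lift}) is at most $2^{1-j}+\nu(C_j\sd C)$ for every $j$, which proves (\ref{e:lift}). A clopen subset of $Y\times2^\Lambda$ involves only finitely many of the sets $B$. Approximating these by clopen sets and using (\ref{e:lift}) gives the last assertion.
\end{proof}

\begin{lem}\label{extend}
Let $X$ be a Stone space, let $|\Lambda|\leq\con$, and let $\rho\in P(X\times2^\Lambda)$ have marginal $\sigma$ on $X$.
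\begin{itemize}
\item[(1)] If $I'\sub I$ has cardinality $\con$, there is a Baire map $\Psi\colon X\times Q\to2^\Lambda$, depending only on $x$ and $y{\restriction}I'$, such that $(x,\Psi(x,y))$ has distribution $\rho$ under $\sigma\times\lambda$.
\item[(2)] If $\sigma_n\in S_0(X)$ and $\sigma_n\to\sigma$, then $\rho$ is the limit of finitely supported measures $\rho_n$ with marginals $\sigma_n$.
\end{itemize}
\end{lem}
\begin{proof}
Assume that $\Lambda$ is an ordinal. Using disjoint countable subsets of $I'$, choose independent Baire functions $u_\xi$ $(\xi\in\Lambda)$ on $(Q,\lambda)$, each uniformly distributed in $[0,1]$. Let $p_\xi(x,z{\restriction}\xi)$ be a Baire version of the conditional $\rho$-probability that $z(\xi)=1$, given $x$ and $z{\restriction}\xi$. Recursively put $\Psi(x,y)(\xi)=1$ if and only if $u_\xi(y)<p_\xi(x,\Psi(x,y){\restriction}\xi)$. By induction on $\xi$, the map $(x,\Psi{\restriction}\xi)$ is Baire and has the required distribution. This proves (1). For (2), apply Lemma \ref{lift} to $\Psi$ and $\sigma_n\times\lambda_n\to\sigma\times\lambda$.
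\end{proof}

\noindent
Taking a single point for $X$ we recover $2^\con\in\UU$.

We come to the main tool. Let $X$ be a Stone space and let $\WW$ be an indexed family of at most $\con$ open subsets of $X$. Say that $\sigma_n$ \emph{$\WW$-converges} to $\sigma$ if $\sigma_n\to\sigma$ in $P(X)$ and $\sigma_n(W)\to\sigma(W)$ for all $W\in\WW$. Let $\chi(x)=(1_W(x))_{W\in\WW}$ and
\[ X[\WW]=\{(x,z)\in X\times2^\WW\colon z\geq\chi(x)\}. \]
This set is closed because the members of $\WW$ are open. We denote its projection onto $X$ by $p$.

Each $\sigma\in P(X)$ has a unique lifting $\widehat\sigma\in P(X[\WW])$ with $\widehat\sigma\{z(W)=1\}=\sigma(W)$ for all $W$. Indeed, this condition says that $z(W)=1_W(x)$ almost everywhere, for each $W$. So the lifting is given on clopen sets by $\widehat\sigma(C)=\sigma\{x\colon(x,\chi(x))\in C\}$.

\begin{lem}\label{transfer}
Let $K=X[\WW]$ and $\sigma\in P(X)$.
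\begin{itemize}
\item[(1)] If $\rho_n\to\widehat\sigma$ in $P(K)$, then $p[\rho_n]$ $\WW$-converges to $\sigma$.
\item[(2)] If $\sigma_n$ $\WW$-converges to $\sigma$, then $\widehat\sigma_n\to\widehat\sigma$.
\item[(3)] If a sequence from $S_0(X)$ $\WW$-converges to $\sigma$, then \emph{every} $\rho\in P(K)$ with $p[\rho]=\sigma$ belongs to $S_1(K)$.
\end{itemize}
\end{lem}
\begin{proof}
(1) Since $W$ is open, $\sigma(W)\leq\liminf_np[\rho_n](W)$. Also
\[ p[\rho_n](W)\leq\rho_n\{z(W)=1\}\to\sigma(W). \]

(2) Every cluster point of $(\widehat\sigma_n)_n$ has the property characterising $\widehat\sigma$.

(3) Call the sequence $(\sigma_n)_n$ and take $\rho_n\in S_0(X\times2^\WW)$ from Lemma \ref{extend}(2). Move $\rho_n$ into $K$ by the map $(x,z)\mapsto(x,z\vee\chi(x))$. For any clopen $C\sub W$, the probability that this changes the coordinate $W$ is at most
\[ \sigma_n(W\setminus C)+\rho_n\{x\in C,\ z(W)=0\}, \]
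which tends to $\sigma(W\setminus C)$. By regularity of $\sigma$, that probability therefore tends to $0$. A clopen set depends on finitely many coordinates $W$, so the moved measures still converge to $\rho$.
\end{proof}

\noindent
A countable product $\prod_jX_j[\WW_j]$ equals $(\prod_jX_j)[\WW]$, where $\WW$ lists the preimages of the members of all the $\WW_j$. Here $\WW$-convergence means weak$^*$ convergence together with $\WW_j$-convergence of the $j$th marginals for every $j$.

Next we find ways of approximating $\lambda$ that cannot be run together. Let $\DD=\{(n,d)\colon n\in\om,\ d\in D_n\}$, and for $N\sub\DD$ put
\[ \overline\lambda(N)=\limsup_n\lambda_n\{d\colon(n,d)\in N\}. \]
Fix an assignment $B\mapsto(B_n)_n$ as in Lemma \ref{lift} for $\lambda_n\to\lambda$. For a Baire set $B\sub Q$ let $B^\sharp=\{(n,d)\in\DD\colon d\in B_n\}$. For a Baire map $\Phi\colon Q\to Q$ define $\Phi^\sharp\colon\DD\to Q$ by $\Phi^\sharp(n,d)=\Phi_n(d)$.

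A sequence $(\tau_k)_k$ of finitely supported positive measures on $\DD\times\DD$, of mass at most $1$, is \emph{admissible} if
\[ \tau_k(N\times\DD)+\tau_k(\DD\times N)\to0\quad\text{whenever }\overline\lambda(N)=0. \]
Let $\lambda_\Delta$ be the image of $\lambda$ under $y\mapsto(y,y)$.

\begin{lem}\label{blocks}
There are pairwise disjoint sets $I_i\sub I$ $(i\in\om)$ of cardinality $\con$ with the following property. Let $i\neq i'$, and let $\Phi,\Phi'\colon Q\to Q$ be Baire maps depending only on the coordinates in $I_i$ and $I_{i'}$ respectively. If $(\tau_k)_k$ is admissible and $\inf_k\|\tau_k\|>0$, then the sequence $(\Phi^\sharp\times\Phi'^\sharp)[\tau_k]$ has a cluster point which is not $\leq\lambda_\Delta$.
\end{lem}
\begin{proof}
Fix a free ultrafilter on $\om$. Given an admissible sequence, let $\tau$ be the limit along this ultrafilter of the images of the $\tau_k$ in $Q\times Q$ under $((n,d),(n',d'))\mapsto(d,d')$.

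\begin{claim}\label{c1}
Both marginals of $\tau$ are absolutely continuous with respect to $\lambda$. For Baire maps $\Phi,\Phi'$, the limit of $(\Phi^\sharp\times\Phi'^\sharp)[\tau_k]$ along the ultrafilter is $(\Phi\times\Phi')[\tau]$.
\end{claim}
\begin{proof}
We first show that for every $\eps>0$ there is $\delta>0$ such that
\begin{equation}\label{e:ac}
\overline\lambda(N)<\delta\ \Longrightarrow\ \limsup_k\tau_k(N\times\DD)\leq\eps.
\end{equation}
Otherwise take counterexamples $N^l$ for $\delta=2^{-l}$. By admissibility we may remove a finite set from each, so assume that $\lambda_n\{d\colon(n,d)\in N^l\}<2^{-l}$ for all $n$. Choose $k_0<k_1<\cdots$ and finite $M^l\sub N^l$ with $\tau_{k_l}(M^l\times\DD)>\eps$. Then $\overline\lambda(\bigcup_lM^l)=0$, contrary to admissibility. The same holds for the second coordinate.

For clopen $C$ we have $\overline\lambda(C^\sharp)=\lambda(C)$, so (\ref{e:ac}) and regularity give absolute continuity. Let $B$ be Baire. If $C$ is clopen and $\lambda(B\sd C)$ is small, then $\tau((B\sd C)\times Q)$ is small. By (\ref{e:lift}) and (\ref{e:ac}), so is $\limsup_k\tau_k((B^\sharp\sd C^\sharp)\times\DD)$. The second coordinate is treated alike. Thus, in testing the second assertion on a clopen set, we may replace the finitely many Baire sets involved by clopen sets, with arbitrarily small error. For clopen sets it holds by the definition of $\tau$.
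\end{proof}

There are only $\con$ admissible sequences. List their measures $\tau$ as $\tau^\alpha$, $\alpha<\con$. For finite $s\sub I$ let $w_s(y)=\prod_{r\in s}(-1)^{y(r)}$. By Claim \ref{c1} the functionals
\[ f\mapsto\int f(y)w_s(y')\,d\tau^\alpha,\qquad f\mapsto\int w_s(y)f(y')\,d\tau^\alpha \]
are given by members of $L_1(\lambda)$. These depend only on a countable set $A_\alpha(s)$ of coordinates. Recursively choose distinct $r_\xi\in I$, $\xi<\con$, so that
\[ r_\xi\notin A_\alpha(s)\quad\text{for all }\alpha\leq\xi\text{ and all finite }s\sub\{r_\eta\colon\eta<\xi\}. \]
At most $|\xi|+\om<\con$ points are excluded at step $\xi$. Split $\{r_\xi\colon\xi<\con\}$ into sets $I_i$ of size $\con$.

Suppose that the conclusion fails for $\Phi,\Phi'$ and a sequence with limit measure $\tau=\tau^\alpha$. Then $\tau\neq0$, and by Claim \ref{c1}
\begin{equation}\label{e:dom}
(\Phi\times\Phi')[\tau]\leq\lambda_\Delta.
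\end{equation}
Let $R=\{r_\eta\colon\eta<\alpha\}$, and let $\mathbb E_R$ be conditional expectation with respect to $\lambda$ given the coordinates in $R$.

Consider finite $s\sub I_i$ and $s'\sub I_{i'}$ with $s\not\sub R$. The element $r_\xi$ of $s\cup s'$ with the largest index has $\xi\geq\alpha$ and lies in exactly one of $s,s'$. If $s''$ is the other set, then $r_\xi\notin A_\alpha(s'')$. Integrating out the coordinate $r_\xi$ shows that $\int w_s(y)w_{s'}(y')\,d\tau=0$. It follows that
\begin{equation}\label{e:cond}
\int f(y)g(y')\,d\tau=\int\mathbb E_Rf(y)\,g(y')\,d\tau
\end{equation}
whenever $f$ and $g$ depend on finitely many coordinates in $I_i$ and $I_{i'}$ respectively. By bounded approximation in $L_1(\lambda)$ and absolute continuity of the marginals, (\ref{e:cond}) holds for all bounded Baire $f,g$ depending on $I_i,I_{i'}$.

Let $f_r=w_{\{r\}}\circ\Phi$ and $g_r=w_{\{r\}}\circ\Phi'$, and let $\tau'$ be the first marginal of $\tau$. By (\ref{e:dom}), $f_r(y)=g_r(y')$ holds $\tau$-almost everywhere. So (\ref{e:cond}) gives $\|\tau'\|=\int f_r\,\mathbb E_Rf_r\,d\tau'$. As $|\mathbb E_Rf_r|\leq1=|f_r|$, we get $f_r=\mathbb E_Rf_r$ in $L_2(\tau')$. All the $f_r$ thus lie in a subspace of $L_2(\tau')$ of density at most $|R|+\om<\con$.

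But $\Phi[\tau']\leq\lambda$, and its Radon--Nikod\'ym derivative depends on countably many coordinates. For $r$ outside this countable set, the $f_r$ are pairwise orthogonal non-zero elements of $L_2(\tau')$. There are $\con$ of them, a contradiction.
\end{proof}

\noindent
We can now define the spaces. Fix sets $I_i$ as in Lemma \ref{blocks}. Let $\Theta=Q^\DD$, a Cantor cube of weight $\con$, and let
\[ T_i=\{\Phi^\sharp\colon\Phi\colon Q\to Q\text{ is Baire and depends only on the coordinates in }I_i\}. \]
Put $T_E=\bigcup_{i\in E}T_i\sub\Theta$. Membership in $T_i$ is decided one coordinate at a time: $t\in T_i$ if and only if, for each $r\in I$, the set $\{(n,d)\colon t(n,d)(r)=1\}$ is $B^\sharp$ for a Baire set $B$ depending only on $I_i$. Since $\DD$ and $E$ are countable, it follows that
\begin{equation}\label{e:gdelta}
\text{each }t\in\Theta\setminus T_E\text{ lies in a closed }G_\delta\text{ set disjoint from }T_E.
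\end{equation}

Let $H=(\DD\times\Theta)\cup\{\infty\}$ be the one-point compactification of $\DD\times\Theta$, with $\DD$ discrete. We call $n$ the \emph{time} and $t$ the \emph{label} of $h=(n,d,t)$. Let
\[ X=\{(x,h,y)\in2^\om\times H\times Q\colon y=t(n,d)\text{ if }h=(n,d,t)\}. \]
This Stone space consists of the \emph{top} $X_\infty=2^\om\times\{\infty\}\times Q$ and countably many clopen \emph{slices}, one copy of $2^\om\times\Theta$ for each $(n,d)\in\DD$. Write $[x{\restriction}n]$ for the basic neighbourhood of $x\in2^\om$ of length $n$. Let $\WW_E$ consist of the following open subsets of $X$:
\begin{itemize}
\item[(a)] for each open $U\sub2^\om$, the set consisting of the points of the top with $x\in U$ and, for every $n$, the points of time $n$ with $[x{\restriction}n]\sub U$;
\item[(b)] for each $N\sub\DD$ with $\overline\lambda(N)=0$, the union of the slices indexed by $N$;
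\item[(c)] for each sequence $(V_n)_n$ of clopen subsets of $\Theta$ such that no point of $T_E$ lies in infinitely many $V_n$, the set of points with $h=(n,d,t)$ and $t\in V_n$.
\end{itemize}
There are $\con$ such sets, and each meets every slice in a clopen set. Put $K_E=X[\WW_E]$. The next theorem describes the products of these spaces.

\begin{thm}\label{products}
Let $K=\prod_{j\in J}K_{E_j}$, where $J$ is non-empty and countable.
\begin{itemize}
\item[(1)] If $J$ is finite and $\bigcap_jE_j\neq\emptyset$, then $S_1(K)=P(K)$.
\item[(2)] If $\bigcap_jE_j=\emptyset$, then $S_1(K)\neq P(K)$.
\item[(3)] If $J$ is finite, then $S_2(K)=P(K)$.
\end{itemize}
\end{thm}

\noindent
Before proving it, let us deduce the main theorem.

\begin{proof}[Proof of Theorem \ref{main}]
The equivalence is (1) and (2). Given $2\leq N\leq\om$, let $E_j=N\setminus\{j\}$ for $j<N$. Let $K$ be the disjoint sum of the $K_{E_j}$, compactified by one point if $N=\om$. Fewer than $N$ of the sets $E_j$ always have a common element. So for $n<N$ the space $K^n$ is a countable union of closed subspaces from $\UU$, and belongs to $\UU$. On the other hand, $K$ retracts onto each $K_{E_j}$. Hence $K^N$ maps onto $\prod_{j<N}K_{E_j}$, which is not in $\UU$ by (2).
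\end{proof}

\begin{proof}[Proof of Theorem \ref{products}]
(1) Fix $i\in\bigcap_jE_j$. Let $\rho\in P(K)$ have projection $\sigma\in P(X^J)$. By Lemma \ref{convex} we may assume that $\sigma$ lives on $\prod_jY_j$, where each $Y_j$ is a slice or the top. This product is a Cantor cube of weight $\con$. By Lemma \ref{extend}(1), $\sigma=\Phi[\lambda]$ for a Baire map $\Phi=(\Phi^j)_j\colon Q\to\prod_jY_j$ depending only on the coordinates in $I_i$. By Lemma \ref{lift}, $\Phi_n[\lambda_n]\to\sigma$.

We alter these measures. Choose $d\in D_n$ at random according to $\lambda_n$, and define a random point of $X^J$ as follows. If $Y_j$ is a slice, its $j$th coordinate is $\Phi^j_n(d)$.

If $Y_j$ is the top, write $\Phi^j=(\varphi,\psi)$ with $\varphi\colon Q\to2^\om$ and $\psi\colon Q\to Q$. Let $\mu_n\in S_0(2^\om)$ agree with $\mu=\varphi[\lambda]$ on the basic sets of length $n$. Both $\mu_n$ and $\varphi_n[\lambda_n]$ tend to $\mu$. Hence, if $l_n\to\infty$ slowly enough, the norm distance between their projections to $2^{l_n}$ tends to $0$. Using extra randomness we can therefore choose a point $x_n$ with distribution $\mu_n$ whose first $l_n$ digits agree with those of $\varphi_n(d)$ with probability tending to $1$. Let the $j$th coordinate be
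\[ \bigl(x_n,\ (n,d,\psi^\sharp),\ \psi_n(d)\bigr)\in X. \]

The distribution $\sigma_n$ of the resulting point is finitely supported, and $\sigma_n\to\sigma$. We check $\WW_{E_j}$-convergence of the $j$th marginals. If $Y_j$ is a slice it is automatic. If $Y_j$ is the top, a set of kind (a) receives the mass $\mu\{x\colon[x{\restriction}n]\sub U\}$, which tends to $\mu(U)$. A set of kind (b) receives mass tending to $0$. A set of kind (c) eventually receives mass $0$, because $\psi^\sharp\in T_i\sub T_{E_j}$. Lemma \ref{transfer}(3) now gives $\rho\in S_1(K)$.

\medskip
(2) Let $\mu$ now be Haar measure on $2^\om$. Regard $\mu\times\lambda$ as a measure on the top, and let $\sigma$ be its image under the diagonal embedding of $X$ into $X^J$. Suppose that $\widehat\sigma\in S_1(K)$. By Lemma \ref{transfer}(1) there are finitely supported $\sigma_k\to\sigma$ whose $j$th marginals $\sigma^j_k$ $\WW_{E_j}$-converge to $\mu\times\lambda$, for every $j$.

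\begin{claim}\label{c2}
For each $j$ we have $\sigma^j_k(X_\infty)\to0$.
\end{claim}
\begin{proof}
The $x$-coordinates of the atoms of all the $\sigma^j_k$ form a countable set. Cover it by an open set $U$ with $\mu(U)<\eps$. The corresponding set of kind (a) shows that $\limsup_k\sigma^j_k(X_\infty)\leq\eps$.
\end{proof}

\begin{claim}\label{c3}
For each $j$ and $\eps>0$ there is a finite $F\sub T_{E_j}$ such that, for all large $k$, the points with label in $F$ have $\sigma^j_k$-measure greater than $1-\eps$.
\end{claim}
\begin{proof}
Let $\theta_k$ be the distribution of the label under the restriction of $\sigma^j_k$ to $X\setminus X_\infty$. Suppose that $\{\theta_k\colon k\in\om\}$ is not relatively weakly compact in $C(\Theta)^*$. By Grothendieck's criterion \cite[Th\'eor\`eme 2]{Gr} there are $\delta>0$, pairwise disjoint open sets $G_l\sub\Theta$ and indices $k_l$ with $\theta_{k_l}(G_l)>\delta$. We may take the $G_l$ clopen and the $k_l$ increasing.

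Each $\sigma^j_k$ has finite support, and the mass of each fixed time tends to $0$. After passing to a subsequence, there are therefore pairwise disjoint finite sets $M_l\sub\om$ such that $\sigma^j_{k_l}$ gives mass greater than $\delta/2$ to the points with time in $M_l$ and label in $G_l$. Put $V_n=G_l$ for $n\in M_l$, and $V_n=\emptyset$ for the remaining $n$. This defines a set of kind (c) whose mass does not tend to $0$, a contradiction.

The $\theta_k$ lie in the closed subspace $\ell_1(\Theta)$ of $C(\Theta)^*$. By Schur's theorem they form a relatively norm compact set. So there is a finite $F'\sub\Theta$ with $\theta_k(\Theta\setminus F')<\eps/2$ for all $k$. If $t\in F'\setminus T_{E_j}$, then (\ref{e:gdelta}) provides decreasing clopen sets $V_n\ni t$ whose intersection misses $T_{E_j}$. These define a set of kind (c), so $\theta_k(\{t\})\to0$. By Claim \ref{c2} the set $F=F'\cap T_{E_j}$ works.
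\end{proof}

Fix any $j\in J$. By Claim \ref{c3}, along a subsequence some label $t\in T_{E_j}$ occurs in coordinate $j$ with probability bounded away from $0$. Choose $i$ with $t\in T_i$, and then $j'\in J$ with $i\notin E_{j'}$. Apply Claim \ref{c3} to $j'$ and pass to a further subsequence. We obtain $i'\in E_{j'}$ and $t'\in T_{i'}$ such that the event
\[ \text{coordinate $j$ has label $t$ and coordinate $j'$ has label $t'$} \]
has $\sigma_k$-measure bounded away from $0$. Note that $i\neq i'$.

Restrict $\sigma_k$ to this event, and let $\tau_k$ be the resulting distribution on $\DD\times\DD$ of the slices of coordinates $j$ and $j'$. The sets of kind (b) show that $(\tau_k)_k$ is admissible. By the definition of $X$, the measure $(t\times t')[\tau_k]$ is dominated by the joint $\sigma_k$-distribution of the $Q$-components of coordinates $j$ and $j'$. That distribution tends to $\lambda_\Delta$. Thus every cluster point of $(t\times t')[\tau_k]$ is $\leq\lambda_\Delta$, contradicting Lemma \ref{blocks}.

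\medskip
(3) As in (1), assume that $\rho$ lives over $\prod_jY_j$. If all the $Y_j$ are slices, then $\rho\in S_1(K)$ by Lemmas \ref{extend} and \ref{transfer}(3). In general, let $t_y\in\Theta$ be the constant function with value $y\in Q$; it belongs to every $T_i$. Choose $d$ according to $\lambda_n$, independently of the point of $K$. In each coordinate for which $Y_j$ is the top, apply the continuous map
\[ ((x,\infty,y),z)\mapsto(x',z\vee\chi(x')),\qquad x'=(x,(n,d,t_y),y). \]
This turns $\rho$ into a finite convex combination $\rho_n$ of measures living over products of slices, so $\rho_n\in S_1(K)$. A coordinate $z(W)$ of kind (a) is never changed. One of kind (b) or (c) is changed with probability tending to $0$, in case (c) by dominated convergence. Hence $\rho_n\to\rho$.
\end{proof}

\section{Length of the sequential hierarchy in a square}\label{s3}
\noindent
We turn to Theorem \ref{second}. Now the labels must be controlled for measures that are not finitely supported. This is the purpose of the following variant of Ulam's theorem \cite{Ul}, the only place where the assumption on $\con$ is used.

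\begin{lem}\label{ulam}
Assume that no cardinal $\leq\con$ is weakly inaccessible. There is a set $T$ of cardinality $\con$ in a Cantor cube $\Theta$ of weight $\con$ with the following property. For every finite positive Radon measure $\theta$ on $\Theta$, there are closed $\theta$-null sets $F_0\sub F_1\sub\cdots$ covering all but countably many points of $T$.
\end{lem}
\begin{proof}
Call a family of countable partitions of a set \emph{good} if, for every finite, positive, finitely additive measure $\nu$ defined on all subsets and vanishing on points, one of the partitions consists of $\nu$-null sets. We show by induction that every $\kappa\leq\con$ carries a good family of size at most $\con$. For countable $\kappa$ use the partition into singletons.

For $\kappa^+$, fix injections $e_\eta\colon\eta\to\kappa$ $(\eta<\kappa^+)$ and let $A_{\alpha\xi}=\{\eta>\xi\colon e_\eta(\xi)=\alpha\}$. For fixed $\alpha$ these sets are pairwise disjoint, so only countably many have positive measure. Hence for some $\xi<\kappa^+$ all the $A_{\alpha\xi}$, $\alpha<\kappa$, are null. Together with the singletons of $\xi+1$ they partition $\kappa^+$ into at most $\kappa$ null pieces. Push $\nu$ to the set of pieces and pull back a partition from a good family there. As $\xi$ varies, at most $\con$ partitions arise.

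For singular $\kappa$, fix a partition into $\mathrm{cf}(\kappa)$ pieces of smaller size. Countably many pieces have positive measure, and on each of these we use its own good family. The restriction of $\nu$ to the union of the other pieces induces a measure on $\mathrm{cf}(\kappa)$ vanishing on points, and there we use a good family on $\mathrm{cf}(\kappa)$. At most $\con^\om=\con$ partitions arise. By the assumption there are no other cases.

Let $T$ be a set of size $\con$ with a good family of size at most $\con$. Let $\mathcal A$ consist of the singletons and all sets $A\setminus M$, where $A$ is a piece of one of the partitions and $M$ is countable. Embed $T$ into $\Theta=2^{\mathcal A}$ by $t\mapsto(1_A(t))_A$.

Given $\theta$, lift its restriction to $\overline T$ to the \v Cech--Stone compactification of the discrete set $T$. We get a finitely additive $\nu$ on the subsets of $T$ with $\theta(\overline A)\leq\nu(A)$ for $A\in\mathcal A$. The set $M=\{t\colon\nu(\{t\})>0\}$ is countable. Choose a partition $(A_n)_n$ from the good family for the measure $\nu-\sum_{t\in M}\nu(\{t\})\delta_t$. Then $\nu(A_n\setminus M)=0$, so the sets $F_n=\bigcup_{l\leq n}\overline{A_l\setminus M}$ work.
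\end{proof}

\noindent
Fix such $T\sub\Theta$, and let $(Z_t)_{t\in T}$ list the $\lambda$-null closed $G_\delta$ subsets of $Q$. In this section $H$ is the one-point compactification of $\om\times(\Theta\sqcup\{*\})$, and
\[ X=\{(h,y)\in H\times Q\colon y\in D_n\text{ if }h=(n,*)\}. \]
So $X$ consists of the top $X_\infty=\{\infty\}\times Q$, the clopen cubes $O_n=\{n\}\times\Theta\times Q$, and the finite clopen sets $X_n^*=\{(n,*)\}\times D_n$. We regard $\lambda$ as a measure on $X_\infty$ and $\lambda_n$ as a measure on $X_n^*$. Let $\WW$ consist of all countable unions $W$ of clopen subsets of $X$ such that
\begin{itemize}
\item[(i)] $W\cap O_n$ is clopen for every $n$;
\item[(ii)] if $t\in T$, $y\in Z_t$ and $(\infty,y)\notin W$, then $((n,t),y)\notin W$ for all large $n$;
\item[(iii)] $\lambda_n(W)\to\lambda(W)$.
\end{itemize}
Then $|\WW|\leq\con$. Put $K=X[\WW]$.

For example, let $U\sub Q$ be the union of an increasing sequence of clopen sets $U_n$. Starting with $\emptyset$ and repeating terms, we can arrange that $\lambda_n(U_n)=\lambda(U_n)$ for all $n$. Then
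\[ W(U)=(\{\infty\}\times U)\cup\bigcup_n\{(h,y)\in O_n\cup X_n^*\colon y\in U_n\} \]
belongs to $\WW$.

For $a\in Q$, let $\sigma_a\in P(X\times X)$ be the image of $\lambda$ under $y\mapsto((\infty,y),(\infty,y+a))$, and let $\pi_a=\widehat\sigma_a\in P(K\times K)$. Recall that $a$ is a function on the Cantor set $I$. A function is of Baire class $0$ if it is continuous, and of class $\alpha$ if it is a pointwise limit of a sequence of functions of smaller classes.

\begin{thm}\label{baire}
We have $S_2(K)=P(K)$. For $a\in Q$ and $1\leq\alpha<\om_1$,
\[ \pi_a\in S_\alpha(K\times K)\iff a\text{ is of Baire class }\alpha. \]
\end{thm}

\noindent
We use two classical facts about $\{0,1\}$-valued functions on the Cantor set (see \cite[22.4, 22.17 and 24.3]{Ke}). Such a function of class $\alpha\geq1$ is a pointwise limit of $\{0,1\}$-valued functions of smaller classes. For each countable $\alpha\geq1$ there is one of class $\alpha$ and of no smaller class. Since there are also non-Borel functions, Theorem \ref{baire} gives (1)--(3) of Theorem \ref{second}.

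\begin{proof}[Proof of Theorem \ref{baire}]
Every compact $\lambda$-null set lies in some $Z_t$. By the Lebesgue decomposition and Lemma \ref{convex}, it suffices to prove $\rho\in S_2(K)$ in the following three cases, where $\sigma=p[\rho]$.

\smallskip\noindent
\textbf{Case 1.} $\sigma$ lives on some $O_n$ or $X_n^*$. This set is in $\UU$, and members of $\WW$ meet it in clopen sets. So $\rho\in S_1(K)$ by Lemma \ref{transfer}(3).

\smallskip\noindent
\textbf{Case 2.} $\sigma\leq c\lambda$ for a constant $c$. Apply Lemma \ref{extend}(2) to $\lambda_n\to\lambda$ and the measure on $X\times2$ whose two parts are $\sigma/c$ and $\lambda-\sigma/c$. We get $0\leq\sigma_n\leq c\lambda_n$ with $\sigma_n\to\sigma$. For $W\in\WW$,
\[ \liminf_n\sigma_n(W)\geq\sigma(W),\qquad\liminf_n(c\lambda_n-\sigma_n)(W)\geq(c\lambda-\sigma)(W). \]
With (iii) this gives $\sigma_n(W)\to\sigma(W)$. After normalising, Lemma \ref{transfer}(3) yields $\rho\in S_1(K)$.

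\smallskip\noindent
\textbf{Case 3.} $\sigma$ lives on $\{\infty\}\times Z_t$. On the part of $K$ over this set define
\[ q_n((\infty,y),z)=(x_n,z\vee\chi(x_n)),\qquad x_n=((n,t),y). \]
These maps are continuous by (i) and converge pointwise to the identity by (ii). So $q_n[\rho]\to\rho$, and $q_n[\rho]\in S_1(K)$ by Case 1.

\smallskip
Now let $a$ be of Baire class $1$. Repeating terms if necessary, write $a=\lim_na_n$ with $a_n\in D_n$. The image of $\lambda_n$ in $X_n^*\times X_n^*$ under $y\mapsto(y,y+a_n)$ has both marginals $\lambda_n$ and tends to $\sigma_a$. By (iii) and Lemma \ref{transfer}(3), $\pi_a\in S_1(K\times K)$.

If $a_n\to a$ is any convergent sequence in $Q$, then $\sigma_{a_n}\to\sigma_a$ and all marginals equal $\lambda$. Hence $\pi_{a_n}\to\pi_a$ by Lemma \ref{transfer}(2). The implication from right to left follows by induction.

Conversely, let $\pi_a\in S_\alpha(K\times K)$. The \emph{order} of a measure is the least $\beta$ such that it lies in $S_\beta(K\times K)$. There is a countable set $\mathcal R=\{\pi^m\colon m\in\om\}\sub S_\alpha(K\times K)$ containing $\pi_a$, such that each $\pi^m$ of positive order is the limit of a sequence $(\pi^m_k)_k$ of members of $\mathcal R$ of smaller order. For $\pi\in\mathcal R$ let $\bar\pi$ be the sum of its two projections to $X$. Passing to subsequences, assume that
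\begin{equation}\label{e:early}
\bar\pi^m_k(O_n)\leq\bar\pi^m(O_n)+2^{-n}\quad\text{whenever }n<m+k.
\end{equation}

Let $\theta$ be the projection to $\Theta$ of the restriction of $\sum_m2^{-m}\bar\pi^m$ to $\bigcup_nO_n$. Take sets $F_n$ from Lemma \ref{ulam}, and let $M$ be the countable set $T\setminus\bigcup_nF_n$. Choose clopen $V_n\supseteq F_n$ such that
\begin{equation}\label{e:late}
\bar\pi^m_k(\{n\}\times V_n\times Q)\leq2^{-n}\quad\text{whenever }n\geq m+k.
\end{equation}
This is possible, as each $n$ concerns finitely many measures.

Let $U\sub Q$ be a countable union of clopen sets with $\lambda(U)<1/2$. Choose it to contain $Z_t$ for all $t\in M$, and also every $y$ such that $(\infty,y)$ is an atom of some $\bar\pi^m$. Put
\[ W=W(U)\cup\bigcup_n\bigl(\{n\}\times(\Theta\setminus V_n)\times Q\bigr). \]
Conditions (i) and (iii) are clear. If $y\in Z_t\setminus U$, then $t\notin M$, so $t\in V_n$ for all large $n$. This gives (ii), and $W\in\WW$. Define
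\[ L_N=\{(x,z)\in K\colon z(W)=0,\ x\notin\textstyle\bigcup_{n<N}O_n\},\qquad L=\bigcap_NL_N. \]

\begin{claim}\label{c4}
If $\pi^m$ has positive order, then $\pi^m_k{\restriction}L^2\to\pi^m{\restriction}L^2$.
\end{claim}
\begin{proof}
Since $L_N$ is clopen, the restrictions to $L_N^2$ converge. A point of $L_N\setminus L$ lies over $\{n\}\times V_n\times Q$ for some $n\geq N$. By (\ref{e:early}) and (\ref{e:late}),
\[ \pi^m_k(L_N^2\setminus L^2)\leq\sum_{n\geq N}\bigl(\bar\pi^m(O_n)+2^{-n}\bigr) \]
for all $k$. The same bound holds for $\pi^m$, and it tends to $0$ as $N\to\infty$.
\end{proof}

Let $y,y'$ denote the $Q$-components of a point of $K\times K$. For $\pi\in\mathcal R$ define a function on $I$ by
\[ f_\pi(r)=\pi\bigl(L^2\cap\{y(r)\neq y'(r)\}\bigr). \]
If $\pi$ is finitely supported, the choice of $U$ ensures that its atoms in $L^2$ lie over $(\bigcup_nX_n^*)^2$. At such atoms $y$ and $y'$ are continuous functions on $I$, so $f_\pi$ is continuous. By Claim \ref{c4} and induction, $f_\pi$ is of Baire class $\beta$ whenever $\pi\in\mathcal R$ has order $\beta$. Finally,
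\[ f_{\pi_a}=\pi_a(L^2)\cdot a\qquad\text{and}\qquad\pi_a(L^2)\geq1-2\lambda(U)>0. \]
Hence $a$ is of Baire class $\alpha$.
\end{proof}

\noindent
For the last sentence of Theorem \ref{second} we absorb the null sets along $\om_1$, as in \cite{Ku} and \cite[Section 2]{APR}.

\begin{proof}[End of the proof of Theorem \ref{second}]
Assume the continuum hypothesis and list the sets $Z_t$ as $Z_\xi$, $\xi<\om_1$. Choose countable unions of clopen sets $U^\xi\supseteq\bigcup_{\eta\leq\xi}Z_\eta$ with $\lambda(U^\xi)<1/2$. Delete all the $O_n$ from $X$, let $\WW$ consist only of the traces of the sets $W(U^\xi)$, and let $K=X[\WW]$.

Cases 1 and 2 above give measures in $S_1(K)$ as before. Let $\sigma$ live on $\{\infty\}\times Z_\eta$. This set lies in $W(U^\xi)$ for all $\xi\geq\eta$. Choose a countable $I'\sub I$ which determines $Z_\eta$ and all $U^\xi$ with $\xi<\eta$. By the strong law of large numbers, there are finitely supported measures on the projection of $Z_\eta$ to $2^{I'}$ which converge to the projection of $\sigma$ on all clopen sets and on the projections of these $U^\xi$. Lemma \ref{extend}(2) lifts them to finitely supported measures on $\{\infty\}\times Z_\eta$ that $\WW$-converge to $\sigma$. Thus $K\in\UU$.

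The proof of the equivalence in Theorem \ref{baire} also goes through. For the implication from left to right take $W=W(U^\xi)$, with $\xi$ so large that $U^\xi$ contains the countably many relevant atoms. Then $L=\{z(W)=0\}$ is clopen and Claim \ref{c4} is immediate.
\end{proof}

\section{Lower bounds on the Maharam type}\label{s4}
\noindent
Here $K$ and $L$ are arbitrary compact Hausdorff spaces. Recall the defining property of $\mathfrak p$: if fewer than $\mathfrak p$ subsets of a countable set have all finite intersections infinite, then some infinite set is almost contained in each of them.

\begin{proof}[Proof of Theorem \ref{positive}]
Fix finitely supported $\mu_n\to\mu$ and $\nu_n\to\nu$. For $\gamma\in P(K\times L)$ let $\gamma_K$ be its first marginal. For $f\in C(K)$ let $\gamma^f$ be the signed measure on $L$ given by $g\mapsto\int f(x)g(y)\,d\gamma$. Note that $\|\gamma^f\|\leq\|f\|_{L_1(\gamma_K)}$ and $\pi^f\ll\nu$.

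Let $\mathcal F\sub C(K)$ be dense in $L_1(\mu)$ and of size less than $\mathfrak p$. For $f\in\mathcal F$ and $l\geq1$ choose $g_{f,l}\in C(L)$ with $\|\pi^f-g_{f,l}\nu\|<1/l$. Consider the countable set of pairs $(n,\gamma)$, where $\gamma$ is a probability measure with rational weights on $\mathrm{supp}\,\mu_n\times\mathrm{supp}\,\nu_n$. Let $\Gamma(f,l)$ consist of the pairs satisfying
\[ n\geq l,\qquad\|\gamma_K-\mu_n\|<1/l,\qquad\|\gamma^f-g_{f,l}\nu_n\|<1/l. \]

\begin{claim}\label{c5}
Finitely many sets $\Gamma(f,l)$ always have infinite intersection.
\end{claim}
\begin{proof}
Let $\eps>0$. Take a finite partition of unity $(\varphi_i)_i$ on $K$ such that each relevant $f$ oscillates by less than $\eps$ on each support. Let $A=\{i\colon\mu(\varphi_i)>0\}$. The derivatives $u_i=d\pi^{\varphi_i}/d\nu$, $i\in A$, are non-negative, sum to $1$ almost everywhere, and satisfy $\nu(u_i)=\mu(\varphi_i)$. Choose a continuous partition of unity $(v_i)_{i\in A}$ on $L$ with $\sum_{i\in A}\|u_i-v_i\|_{L_1(\nu)}<\eps$. For large $n$ put
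\[ \gamma_n=\sum_{i\in A}\frac{\varphi_i\mu_n}{\mu_n(\varphi_i)}\times v_i\nu_n. \]
This is a probability measure, and
\[ \limsup_n\|(\gamma_n)_K-\mu_n\|\leq\sum_{i\in A}|\nu(v_i)-\mu(\varphi_i)|<\eps. \]
With $c_i=\mu(f\varphi_i)/\mu(\varphi_i)$ we also have
\[ \lim_n\|\gamma_n^f-g_{f,l}\nu_n\|=\Bigl\|\sum_{i\in A}c_iv_i-g_{f,l}\Bigr\|_{L_1(\nu)}\leq\eps\|f\|_\infty+\eps+\|\pi^f-g_{f,l}\nu\|. \]
If $\eps$ is small, the required strict inequalities hold for all large $n$. They survive a small change making the weights rational.
\end{proof}

By Claim \ref{c5} there is a sequence $(n_k,\gamma_k)_k$ which is eventually in each $\Gamma(f,l)$. Then $n_k\to\infty$. Any cluster point $\gamma$ of $(\gamma_k)_k$ satisfies $\gamma_K=\mu$ and $\|\gamma^f-g_{f,l}\nu\|\leq1/l$ for all $f\in\mathcal F$ and all $l$. So $\gamma^f=\pi^f$ for $f\in\mathcal F$, and by density for all $f\in C(K)$. Thus $\gamma=\pi$, and $\gamma_k\to\pi$.
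\end{proof}

\noindent
Two questions are left open. The conclusion of Lemma \ref{ulam} is false if $\con$ is real-valued measurable, so the first will need a further idea.

\begin{prob}
Does $\ZFC$ alone give a compact space $K$ with $S(K)=P(K)$ and $S(K\times K)\neq P(K\times K)$? Does it give such a space in $\UU$?
\end{prob}

\noindent
If $S(K)=P(K)$, then the weak and pointwise topologies of $C(K)$ have the same Baire $\sigma$-algebra (see \cite{APR}).

\begin{prob}
Is the coincidence of these two $\sigma$-algebras preserved by finite products of compact spaces?
\end{prob}

\end{document}
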